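\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\numberwithin{equation}{section}

\title[Lower central series of GGS-groups of FG-type]%
{A short determination of the lower central series of GGS-groups of FG-type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Groups acting on trees, GGS-groups, lower central series, lower central width}
\subjclass[2020]{20E08, 20F14}

\begin{document}

\begin{abstract}
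Fern\'andez-Alcober, Garciarena and Noce determined the lower central series of the GGS-groups of FG-type, a family that contains the generalised Fabrykowski-Gupta groups.
We give a short proof of their theorem, including the exact indices, the generators of the factors and the normal generators of the terms.
We write down a central series and identify it with the lower central series by an induction on the degree, carried out in the infinite group itself.
This replaces the whole analysis of the congruence quotients.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $\TT$ be the $p$-adic tree, whose vertices are the words in the letters $1,\ldots,p$.
A non-zero vector $\mathbf{e}=(e_1,\ldots,e_{p-1})\in\F_p^{p-1}$ gives rise to two automorphisms of $\TT$ of order $p$.
The first, $a$, moves the $p$ subtrees below the root rigidly according to the cycle $(1\ 2\ \ldots\ p)$.
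The second, $b$, preserves these subtrees and acts on them as $a^{e_1},\ldots,a^{e_{p-1}},b$, respectively.
The group $G=\langle a,b\rangle$ is the \emph{GGS-group} with \emph{defining vector} $\mathbf{e}$.
The vector $(1,-1,0,\ldots,0)$ yields the Gupta-Sidki $p$-group, and $(1,0,\ldots,0)$ yields the generalised Fabrykowski-Gupta group.

\vspace{8pt}

Much of the interest in the lower central series of groups acting on trees concerns the \emph{lower central width}, the supremum of the numbers $\log_p|\gamma_i(G):\gamma_{i+1}(G)|$.
The Grigorchuk group (for which $p=2$) has width $3$, by work of Rozhkov \cite{Rozhkov} and of Bartholdi and Grigorchuk \cite{BG}.
For $p=3$, Bartholdi \cite{Bartholdi} proved that the width is infinite for the Gupta-Sidki group and equal to $2$ for the Fabrykowski-Gupta group.
Bartholdi, Eick and Hartung \cite{BEH} conjectured that the latter value persists for all odd primes.
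This was proved by Fern\'andez-Alcober, Garciarena and Noce \cite{FGN}, and independently by Klopsch and Thillaisundaram \cite{KT}.
The paper \cite{KT} bounds the width in a larger class of groups, without computing the individual factors.
In \cite{FGN} all the factors are found, for the following groups.

\begin{definition}
Put $\varepsilon=\sum_{i=1}^{p-1}e_i$ and $\delta=\sum_{i=1}^{p-1}ie_i$.
The GGS-group $G$ is of \emph{FG-type} if both $\varepsilon$ and $\delta$ are non-zero in $\F_p$.
\end{definition}

The answer involves two sequences, which start with $\ell(0)=1$, $r(0)=2$, $\ell(1)=p$, $r(1)=p+1$ and continue by
\[
\ell(m+1)=p(\ell(m)-1)-1,
\qquad
r(m+1)=p(r(m)-1)-1
\qquad (m\ge 1).
\]
We have $\ell(m)<r(m)<\ell(m+1)$ for $m=0,1$, and hence for all $m$.
Let $I_m$ be the set of integers $i$ with $\ell(m)\le i<r(m)$, and let $I$ be the union of the $I_m$.
Put $t=a^{\varepsilon}b$, and define $x(i)$ for $i\ge 1$ and $y(i)$ for $i\in I$ by
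\begin{align*}
x(1)&=b, & x(i+1)&=[x(i),t],\\
y(1)&=t, & y(\ell(m))&=[x(\ell(m)-1),b] && \text{for $m\ge 1$,}\\
&& y(i+1)&=[y(i),t] && \text{if $i,i+1\in I_m$.}
\end{align*}
Both $x(i)$ and $y(i)$ belong to $\gamma_i(G)$.
Our purpose is to give a short proof of the main theorem of \cite{FGN}.

\begin{theoremA}[Fern\'andez-Alcober, Garciarena, Noce]
Let $G$ be a GGS-group of FG-type over the $p$-adic tree, $p$ an odd prime, and let $m\ge 0$.
\begin{enumerate}
\item
For $\ell(m)\le i<r(m)$ we have $|\gamma_i(G):\gamma_{i+1}(G)|=p^2$ and
\[
\gamma_i(G)=\langle x(i),y(i)\rangle\,\gamma_{i+1}(G)=\langle x(i),y(i)\rangle^G.
\]
\item
For $r(m)\le i<\ell(m+1)$ we have $|\gamma_i(G):\gamma_{i+1}(G)|=p$ and
\[
\gamma_i(G)=\langle x(i)\rangle\,\gamma_{i+1}(G)=\langle x(i)\rangle^G.
\]
\end{enumerate}
Hence the lower central width of $G$ is $2$.
\end{theoremA}

The proof in \cite{FGN} computes the lower central series of every congruence quotient $G/\St_G(n)$.
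It establishes a uniseriality theorem, determines the lower central series of wreath products, and studies the case $n=3$ separately.
It then runs an induction on $n$, which contains a reverse induction on $i$ starting from the nilpotency class, and ends with a comparison of orders.
We need none of these stages.
Our argument has three steps.
\begin{enumerate}
\item
In Section~\ref{sec:filtration} we use finite differences to filter the base group of $G\wr C_p$ by subgroups $W_n$.
Each factor $W_n/W_{n+1}$ is a copy of the lower central factor of $G$ of degree $\lfloor n/p\rfloor+1$.
One lemma describes commutation with $G$ on these factors.
\item
In Section~\ref{sec:position} we locate $x(i)$ and $y(i)$ in this filtration.
\item
In Section~\ref{sec:proof} we check that the subgroups $\Gamma_i=\langle x(i)\rangle W_{i+1}$, for $i>p$, are the terms of a central series of $G$.
The first $J$ lower central factors determine the factors of this series up to degree $Jp-2$.
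The remaining tail lies in $\gamma_{J+2}(G)$, for an elementary reason (Lemma~\ref{lem:tail}).
Thus the first $J$ lower central factors determine the next one.
\end{enumerate}

Several ideas come from earlier work.
The comparison of $G$ with $G\wr C_p$ is the central idea of \cite{FGN}.
For $n\ge 1$ our $W_n$ is in fact $\gamma_{n+1}(G\wr C_p)$, as described in \cite{Eberhard} and \cite[Section 3]{FGN} following Kaloujnine \cite{Kaloujnine}, although we do not use this.
The commutator formulas of Sections~\ref{sec:filtration} and~\ref{sec:position} have counterparts in \cite[Sections 4--6]{FGN}, and we derive them here directly.
Proposing a central series and then verifying it is a familiar method for branch groups; see \cite{BG} and \cite[Section 7]{BS}.
The main new point is step (3), and in particular the use of Lemma~\ref{lem:tail} to obtain a forward induction.
The only results on GGS-groups that we quote are the basic facts in Proposition~\ref{prop:known}, which \cite{FGN} also quotes.
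We do not treat the structure constants of the associated Lie algebra, for which see \cite[Theorem C]{FGN}.

\vspace{5pt}

\noindent
\textit{Notation.}
Groups act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$.
We abbreviate $\gamma_j(G)$ to $\gamma_j$, and write the factor $L_j=\gamma_j/\gamma_{j+1}$ additively.
An element of $\gamma_j$ and its image in $L_j$ get the same name, and brackets also denote the bilinear maps $L_j\times L_1\to L_{j+1}$ induced by commutation.
For a group $H$, we let $B(H)$ be the group of all functions $\F_p\to H$ under the pointwise operation.
Sums over $z$ or $w$ run through $\F_p$.
Finally, $n^*=\lfloor n/p\rfloor+1$ for every integer $n\ge 0$.

\section{Preliminaries}
\label{sec:preliminaries}

From now on $G$ is of FG-type.
We read the letters $1,\ldots,p$ modulo $p$, and identify an automorphism $f$ of $\TT$ that fixes the first level with the function sending $z\in\F_p$ to the action $f(z)$ of $f$ on the subtree at $z$.
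Thus
\[
b(0)=b,\qquad b(z)=a^{e_z}\quad(z\ne 0),\qquad f^a(z)=f(z-1),
\]
and $G$ is a subgroup of the wreath product $W=\langle a\rangle\ltimes B(G)\le\Aut\TT$.
The stabiliser in $G$ of the $n$th level is denoted by $\St_G(n)$; its index is a power of $p$.

The vector $\mathbf{e}$ is not symmetric, because $e_i=e_{p-i}$ for all $i$ would give $\delta=-\delta$.
So the following published results apply.

\begin{proposition}
\label{prop:known}
For a GGS-group $G$ with non-symmetric defining vector, the following hold:
\begin{enumerate}
\item
$\St_G(1)=\langle b\rangle^G$, $G=\langle a\rangle\ltimes\St_G(1)$, $|G:G'|=p^2$ and $|G':\gamma_3|=p$
\textup{\cite[Theorem 2.1]{FZ}}.
\item
$\St_G(1)'=B(G')$ \textup{\cite[Lemma 3.4]{FZ}}.
\item
Every non-trivial normal subgroup of $G$ contains some $\St_G(n)$ \textup{\cite[Theorem 2.7]{FGU}}.
In particular, all proper quotients of $G$ are nilpotent.
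\end{enumerate}
\end{proposition}

Part (3) will be used only for the normal generators in Theorem A.
As $a$ and $b$ have order $p$, every $L_j$ is an $\F_p$-vector space.
Let $X_i$ be the list $x(i),y(i)$ if $i\in I$, and the list consisting of $x(i)$ alone otherwise.
The substance of Theorem A is the assertion
\begin{equation}
\label{eq:basis}
\text{$X_i$ is a basis of $L_i$ for every $i\ge 1$.}
\end{equation}
It holds for $i=1,2$ by Proposition~\ref{prop:known}(1).

In proving \eqref{eq:basis} we may assume that $\varepsilon=1$.
Indeed, let $k\varepsilon=1$ in $\F_p$.
The vector $k\mathbf{e}$ has invariants $1$ and $k\delta$, and it defines the same group, with $b^k$ in place of $b$.
This change multiplies the images of $b$ and $t$ in $L_1$ by $k$, so it multiplies those of $x(i)$ and $y(i)$ in $L_i$ by $k^i\ne 0$.
\emph{We therefore assume that $\varepsilon=1$ and $t=ab$} until \eqref{eq:basis} has been proved.
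Note that then $x(2)=[b,a]=[t,a]$ in $L_2$.

The next lemma is what allows us to work in $G$ rather than in its finite quotients.

\begin{lemma}
\label{lem:tail}
We have $B(\gamma_j)\le\gamma_{j+1}$ for every $j\ge 2$.
\end{lemma}

\begin{proof}
The group $\St_G(1)=\langle b\rangle G'$ is abelian modulo $\gamma_3$, so $B(G')=\St_G(1)'\le\gamma_3$.
Suppose that $B(\gamma_j)\le\gamma_{j+1}$.
The conjugates of $b$ under $\langle a\rangle$ show that evaluation at any $z\in\F_p$ maps $\St_G(1)$ onto $G$.
Taking commutators of $\St_G(1)$ with functions supported at a single point, we get
$B(\gamma_{j+1})\le[B(\gamma_j),\St_G(1)]\le\gamma_{j+2}$.
\end{proof}

\section{A filtration of the wreath product}
\label{sec:filtration}

For a function $\varphi$ from $\F_p$ to an $\F_p$-vector space, put $\Delta\varphi(z)=\varphi(z-1)-\varphi(z)$.
The kernel of $\Delta$ consists of the constant functions.
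The identity $(X-1)^{p-1}=1+X+\cdots+X^{p-1}$ in $\F_p[X]$ and its derivative give
\begin{equation}
\label{eq:Delta}
\Delta^{p-1}\varphi(z)=\sum_w\varphi(w),
\qquad
\Delta^{p-2}\varphi(z)=\sum_w(w-z-1)\varphi(w).
\end{equation}
In particular, $\Delta^p=0$.

\begin{definition}
Let $n=(j-1)p+k$ with $j\ge 1$ and $0\le k\le p-1$, so that $j=n^*$.
Write $\bar f$ for the image in $B(L_j)$ of $f\in B(\gamma_j)$, and set
\[
W_n=\{f\in B(\gamma_j)\mid\Delta^{p-k}\bar f=0\}.
\]
For $f\in W_n$ the function $\Delta^{p-1-k}\bar f$ is constant, and we denote its value by $\lambda_n(f)\in L_j$.
\end{definition}

For $k=0$ we have $W_{(j-1)p}=B(\gamma_j)$ and $\lambda_{(j-1)p}(f)=\sum_z\bar f(z)$.
In particular, $W_p=B(G')\le G$.
In general, $\lambda_n$ is a homomorphism with kernel $W_{n+1}$.
It is onto, since it takes the value $\sum_z\varphi(z)$ when $\bar f=\Delta^k\varphi$.
Thus it induces an isomorphism
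\begin{equation}
\label{eq:factor}
W_n/W_{n+1}\cong L_{n^*}.
\end{equation}

The group $B(G)$ acts trivially on $B(L_j)$, and commutation with $a$ acts as $\Delta$.
Hence $[W_n,W]\le W_{n+1}$ for every $n$.
It follows that all subgroups between $W_{n+1}$ and $W_n$ are normal in $W$.
Also, for a fixed $f\in W_n$, the map $g\mapsto[f,g]W_{n+2}$ is a homomorphism from $W$ to $W_{n+1}/W_{n+2}$.

We record two more formulas.
The image $\bar b$ of $b$ in $B(L_1)$ satisfies
\begin{equation}
\label{eq:moments}
\sum_z\bar b(z)=t,
\qquad
\sum_z z\,\bar b(z)=\delta a.
\end{equation}
If $f\in B(G)$ and $c=[f,a]$, then $c(z)=f(z)^{-1}f(z-1)$, and so
\begin{equation}
\label{eq:telescope}
c(0)\,c(-1)\cdots c(1-p)=1.
\end{equation}

\begin{lemma}
\label{lem:rules}
Let $n=(j-1)p+k$ with $0\le k\le p-1$, let $f\in W_n$, and put $\xi=\lambda_n(f)$.
Then the following hold:
\begin{enumerate}
\item
$\lambda_{n+1}([f,t])$ equals $\xi$ if $k\le p-2$, and equals $[\xi,t]$ if $k=p-1$.
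\item
$[f,g]\in\langle[f,t]\rangle W_{n+2}$ for every $g\in G$.
\item
If $k=p-2$, then $[f,b]\in W_{n+2}$ and $\lambda_{n+2}([f,b])=[\bar f(0),t]-\delta[\xi,a]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In all cases $[f,b]\in B(\gamma_{j+1})=W_{jp}$, and
\begin{equation}
\label{eq:pairing}
\lambda_{jp}([f,b])=\sum_z\,[\bar f(z),\bar b(z)].
\end{equation}
If $k\le p-2$, then $jp\ge n+2$, so $[f,b]\in W_{n+2}$.
Moreover $\lambda_{n+1}([f,a])=\Delta^{p-2-k}\Delta\bar f=\xi$.

If $k=p-1$, then $jp=n+1$ and $\bar f$ is constant with value $\xi$.
Now $\lambda_{n+1}([f,b])=[\xi,t]$ by \eqref{eq:moments} and \eqref{eq:pairing}.
On the other hand, $\lambda_{n+1}([f,a])=0$ by \eqref{eq:telescope}, so $[f,a]\in W_{n+2}$.

Since $t=ab$, this proves (1).
In both cases the homomorphism $g\mapsto[f,g]W_{n+2}$ is trivial on one of $a$ and $b$.
As $G=\langle a,t\rangle=\langle b,t\rangle$, we obtain (2).
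Finally, if $k=p-2$ then $\Delta\bar f=\xi$, so $\bar f(z)=\bar f(0)-z\xi$.
Substituting this in \eqref{eq:pairing} and using \eqref{eq:moments} gives (3).
\end{proof}

\section{The position of the commutators $x(i)$ and $y(i)$}
\label{sec:position}

Lemma~\ref{lem:rules}(1) follows a sequence of commutators with $t$ down the filtration, once we know where it starts.
The next two lemmas find the starting points.

\begin{lemma}
\label{lem:x}
The following hold:
\begin{enumerate}
\item
For $1\le i\le p$, we have $x(i)\in W_{i-1}$, and its image in $B(L_1)$ is $\Delta^{i-1}\bar b$.
Hence $\lambda_{i-1}(x(i))=t$.
\item
$y(p)\in W_p$ and $\lambda_p(y(p))=-2\delta\,x(2)$.
\item
For $i>p$, we have $x(i)\in W_i$ and $\lambda_i(x(i))=-\delta\,x(i^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)
Commutation with $t$ acts on $B(L_1)$ as $\Delta$, and $\Delta^{p-1}\bar b=t$ by \eqref{eq:Delta} and \eqref{eq:moments}.

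(2)
Put $f=x(p-1)\in W_{p-2}$.
By (1), \eqref{eq:Delta} and \eqref{eq:moments},
\begin{equation}
\label{eq:f}
\bar f(z)=\Delta^{p-2}\bar b(z)=\delta a-(z+1)t.
\end{equation}
Since $y(p)=[f,b]$, Lemma~\ref{lem:rules}(3) gives $y(p)\in W_p$ and
\[
\lambda_p(y(p))=[\delta a-t,t]-\delta[t,a]=-2\delta\,x(2).
\]

(3)
By Lemma~\ref{lem:rules}(1) and induction, it is enough to treat $i=p+1$.
Keep $f=x(p-1)$, and let $d\in B(G)$ be the constant function with value $t$.
By \eqref{eq:f} we can write $[f,a]=du$ with $u\in B(G')$.
Modulo $\gamma_3$, the values of $u$ are central, and $t^p\equiv a^pb^p[b,a]^{\binom p2}\equiv 1$ because $p$ is odd.
So \eqref{eq:telescope} reduces to $\sum_z\bar u(z)=0$ in $L_2$, which says that $u\in W_{p+1}$.

Next, $d$ commutes with $a$, so $[d,t]=[d,b]$.
The image of this element in $B(L_2)$ is $z\mapsto[t,\bar b(z)]$.
By \eqref{eq:f}, the operator $\Delta^{p-2}$ sends this function to the constant $\delta[t,a]$.
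Hence
\[
[d,t]=[d,b]\in W_{p+1}
\qquad\text{and}\qquad
\lambda_{p+1}([d,t])=\delta\,x(2).
\]
It follows that
\[
x(p)=[f,b]\,[f,a]^b=y(p)\,d\,[d,b]\,u^b\equiv y(p)\,d \pmod{W_{p+1}}.
\]
Now $[y(p),t]\in W_{p+1}$, and $W_{p+1}/W_{p+2}$ is central in $W/W_{p+2}$.
Therefore
\[
x(p+1)\equiv[y(p)d,t]\equiv[y(p),t]\,[d,t]\pmod{W_{p+2}}.
\]
Thus $x(p+1)\in W_{p+1}$, and by (2) and Lemma~\ref{lem:rules}(1) its image under $\lambda_{p+1}$ is
$-2\delta\,x(2)+\delta\,x(2)=-\delta\,x(2)$.
\end{proof}

The recursion that defines $\ell(m)$ and $r(m)$ says precisely that
\begin{equation}
\label{eq:intervals}
i\in I_{m+1}\iff(i+1)^*\in I_m
\qquad(m\ge 1).
\end{equation}

\begin{lemma}
\label{lem:y}
Let $m\ge 1$, and suppose that $x(\ell(m)-1)$ spans $L_{\ell(m)-1}$.
If $i\in I_{m+1}$ and $j=(i+1)^*$, then $y(i)\in W_{i+1}$ and
\[
\lambda_{i+1}(y(i))\in-\delta^2\,y(j)+\F_p\,x(j).
\]
\end{lemma}

\begin{proof}
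By Lemma~\ref{lem:rules}(1), \eqref{eq:intervals} and induction, it is enough to treat $i=\ell(m+1)$.
Write $\ell=\ell(m)$.
Then $j=\ell$, and $i-1=(\ell-2)p+(p-2)$ is greater than $p$.
By Lemma~\ref{lem:x}(3), the element $f=x(i-1)$ lies in $W_{i-1}$, and $\lambda_{i-1}(f)=-\delta\,x(\ell-1)$.
Lemma~\ref{lem:rules}(3) shows that $y(i)=[f,b]$ lies in $W_{i+1}$, with
\[
\lambda_{i+1}(y(i))=[\bar f(0),t]+\delta^2\,[x(\ell-1),a].
\]
By hypothesis $\bar f(0)$ is a multiple of $x(\ell-1)$, so the first summand is a multiple of $x(\ell)$.
Since $a=t-b$ in $L_1$, the second summand is $\delta^2(x(\ell)-y(\ell))$.
\end{proof}

\section{Proof of Theorem A}
\label{sec:proof}

Define subgroups of $G$ by
\[
\Gamma_i=
\begin{cases}
\gamma_i\,W_p, & \text{if $1\le i\le p$,}\\
\langle x(i)\rangle\,W_{i+1}, & \text{if $i>p$.}
\end{cases}
\]
For $i>p$ we have $W_{i+1}\le\Gamma_i\le W_i$ by Lemma~\ref{lem:x}(3).
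So the $\Gamma_i$ form a descending chain of normal subgroups of $G$.
We say that $X_i$ is a \emph{basis} of $\Gamma_i/\Gamma_{i+1}$ if this group is generated by $X_i$ and has order $p^{|X_i|}$.

\begin{lemma}
\label{lem:central}
The following hold:
\begin{enumerate}
\item
$X_i$ is a basis of $\Gamma_i/\Gamma_{i+1}$ for $2\le i\le p$.
\item
$[\Gamma_i,G]\le\Gamma_{i+1}$ for every $i\ge 1$.
Consequently $\gamma_i\le\Gamma_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)
The group $G/W_p$ is an extension of $V=\St_G(1)/W_p\le B(L_1)$ by $\langle a\rangle$.
Hence $\gamma_i(G/W_p)=\Delta^{i-1}V$ for $i\ge 2$.
As $\St_G(1)=\langle b\rangle^G$, the space $V$ is spanned by $\bar b,\Delta\bar b,\ldots,\Delta^{p-1}\bar b$.
These are the images of $x(1),\ldots,x(p)$, and they are linearly independent because $\Delta^{p-1}\bar b\ne 0=\Delta^p\bar b$.
This settles the case $i<p$, and shows that $\Gamma_p/W_p$ has order $p$ and is generated by $x(p)$.

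By \eqref{eq:factor}, both $W_p/W_{p+1}$ and $W_{p+1}/W_{p+2}$ are copies of $L_2$, which has order $p$.
As $2\delta\ne 0$, Lemma~\ref{lem:x} shows that they are generated by $y(p)$ and by $x(p+1)$, respectively.
Thus $\Gamma_{p+1}=W_{p+1}$, and the case $i=p$ follows.

(2)
This is clear for $i<p$.
For $i=p$, we have $\Gamma_p=\langle x(p)\rangle W_p$ and $[W_p,G]\le W_{p+1}$.
Also $x(p)\in W_{p-1}$, so Lemma~\ref{lem:rules}(2) gives $[x(p),G]\le\langle x(p+1)\rangle W_{p+1}=\Gamma_{p+1}$.
For $i>p$, we have $[W_{i+1},G]\le W_{i+2}$, and the same lemma gives $[x(i),G]\le\langle x(i+1)\rangle W_{i+2}=\Gamma_{i+1}$.
\end{proof}

\begin{proposition}
\label{prop:step}
Let $J\ge 2$, and suppose that $X_j$ is a basis of $L_j$ for all $j\le J$.
Then $X_i$ is a basis of $\Gamma_i/\Gamma_{i+1}$ for $2\le i\le Jp-2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:central}(1) we may assume that $i>p$.
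Put $j=(i+1)^*$, so that $2\le i^*\le j\le J$, and consider the chain
\[
\Gamma_{i+1}\le W_{i+1}\le\Gamma_i.
\]
Since $\lambda_i(x(i))=-\delta\,x(i^*)\ne 0$, the upper factor has order $p$, and it is generated by $x(i)$.
Since $\lambda_{i+1}(x(i+1))=-\delta\,x(j)$, the map $\lambda_{i+1}$ identifies the lower factor with $L_j/\F_p\,x(j)$.

If $j\notin I$, then the lower factor is trivial, and $i\notin I$ by \eqref{eq:intervals}.
Otherwise $j\in I_m$ for some $m\ge 1$, the lower factor has order $p$, and $i\in I_{m+1}$.
The integer $\ell(m)-1$ is smaller than $J$ and does not lie in $I$, so Lemma~\ref{lem:y} applies.
It shows that $y(i)$ generates the lower factor.
\end{proof}

\begin{proof}[Proof of Theorem A]
We prove \eqref{eq:basis} by induction.
Suppose that it holds in all degrees up to $J$, where $J\ge 2$, and put $n=Jp-1$.
Then $n>p$ and $n\ge J+2$.
By Lemma~\ref{lem:tail},
\[
\Gamma_n=\langle x(n)\rangle\,B(\gamma_{J+1})\le\gamma_{J+2}.
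\]
By Proposition~\ref{prop:step}, we have $\Gamma_i=\langle X_i\rangle\Gamma_{i+1}$ for $J+1\le i<n$.
As $X_i$ is contained in $\gamma_i$, we deduce that $\Gamma_{J+2}\le\gamma_{J+2}$ and $\Gamma_{J+1}\le\gamma_{J+1}$.
Lemma~\ref{lem:central}(2) gives the opposite inclusions.
So $L_{J+1}=\Gamma_{J+1}/\Gamma_{J+2}$, and $X_{J+1}$ is a basis of this group by Proposition~\ref{prop:step}.
This proves \eqref{eq:basis}, for arbitrary $\varepsilon\ne 0$ by the reduction in Section~\ref{sec:preliminaries}.

It remains to show that $\gamma_i$ coincides with $N=\langle X_i\rangle^G$.
By \eqref{eq:basis}, we have $N\ne 1$ and $\gamma_i=N\gamma_{i+1}$.
Thus $\gamma_i(G/N)=\gamma_{i+1}(G/N)$.
But $G/N$ is nilpotent by Proposition~\ref{prop:known}(3), and so $\gamma_i=N$.
\end{proof}

\begin{remark}
The proof shows that $\gamma_i=\langle x(i)\rangle W_{i+1}$ for every $i>p$.
It also reduces the pattern of indices to one rule: the dimensions of $L_1,\ldots,L_p$ are $2,1,\ldots,1,2$, and
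\[
\dim L_i=\dim L_{\lfloor(i+1)/p\rfloor+1}
\qquad(i>p).
\]
For $p=3$ the sequence begins $2,1,2,1,2,2,2,1,1,1$, followed by nine terms equal to $2$.
\end{remark}

\end{document}
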